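\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ov}{\overline}
\newcommand{\dl}{\dim_{A-}}
\newcommand{\dr}{\dim_{-A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Rotations and extremality for arbitrary bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
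\maketitle

\begin{abstract}
For any bimodule over a finite von Neumann algebra, we determine in each degree when the Burns rotation exists, when it is unitary, and what its norm is. This removes the symmetry, parity, and factoriality hypotheses from Penneys' theorem on rotations and extremality. We also find all sequences of norms which occur. For approximately extremal subfactors of any index, we determine exactly which planar tangles act on the central $L^2$-vectors.
\end{abstract}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The standard invariant of an extremal finite index subfactor \cite{Jon83} is a planar algebra \cite{Jon99}, and the proof of this fact rests on the rotation. Burns \cite{Bur} showed that in infinite index, rotations exist on the central $L^2$-vectors exactly when the subfactor is approximately extremal. Penneys \cite{Pen13} extended this work to bimodules as follows.

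Let $A$ be a finite von Neumann algebra with a fixed trace, and let $H$ be a Hilbert $A-A$ bimodule. Set $H^n=\bigotimes_A^nH$, and let $P_n$ be the space of $A$-central vectors in $H^n$. A \underline{Burns rotation} is a map $\rho\colon P_n\to P_n$ with
\begin{equation}\label{eq:rotation}
\langle\rho\zeta,b_1\otimes\cdots\otimes b_n\rangle=\langle\zeta,b_2\otimes\cdots\otimes b_n\otimes b_1\rangle
\end{equation}
whenever the $b_i\in H$ are bounded on both sides. The right and left actions give canonical traces $\Tr$ and $\Tr\op$ on the bimodule endomorphisms of $H$. One calls $H$ \underline{approximately extremal} with constant $\lambda\geq1$ if $\lambda^{-1}\Tr\leq\Tr\op\leq\lambda\Tr$, and \underline{extremal} if $\Tr=\Tr\op$.

Penneys' main theorem \cite[Theorem 1.4]{Pen13} assumes $A$ is a $II_1$-factor. It says that if one $H^m$ is approximately extremal, then all are, and $\rho$ exists on every $P_{2n}$. Conversely, if $H$ is \underline{symmetric}, i.e., isomorphic to its conjugate $\ov H$, then existence of $\rho$ on one $P_{2n}$ implies approximate extremality. In the same way, extremality corresponds to unitarity of $\rho$. These rotations were used in \cite{JP} to represent the annular GICAR category. The converse fails without symmetry and does not cover odd degrees, and an extension to finite von Neumann algebras is proposed in \cite[Section 1]{Pen13}. This leaves the following question.

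\begin{quest}
Given arbitrary $A$, $H$, and $n$, when does $\rho$ exist on $P_n$, and what is its norm?
\end{quest}

The answer depends only on one part of $H$. Write $X[W]$ for the closed span of the ranges of all bimodule maps $W\to X$, and set
$$
H_{(n)}=H\big[\,\ov{H^{n-1}}\,\big].
$$
We compare the right and left von Neumann dimensions by
$$
\delta(X)=\sup\left\{\frac{\dr(K)}{\dl(K)}\ \middle|\ 0\neq K\subseteq X,\ \dl(K)<\infty\right\}\in[0,\infty],
$$
where $K$ runs over sub-bimodules and $\sup\emptyset=0$.

\begin{thm}\label{thm:main}
Let $A$ be any finite von Neumann algebra with a trace, $H$ any $A-A$ bimodule, and $n\geq1$. The following are equivalent:
\begin{enumerate}
\item[(1)] $\rho$ exists on $P_n$,
\item[(2)] $H_{(n)}$ is approximately extremal, and
\item[(3)] $\delta(H_{(n)})<\infty$.
\end{enumerate}
In this case, $\rho$ is unitary if and only if $H_{(n)}$ is extremal, and
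$$
\|\rho\|^2=\delta(H_{(n)}),\qquad
\|\rho^k\|^2=\delta\big(H^k\big[\,\ov{H^{n-k}}\,\big]\big)\quad(0\leq k\leq n).
$$
If $H$ is approximately extremal with constant $\lambda$, then $\|\rho^k\|^2\leq\lambda^{\min(k,n-k)}$, and this bound is optimal for all $n,k,\lambda$.
\end{thm}

For comparison, the proof of \cite[Theorem 4.20]{Pen13} gives $\|\rho\|^2\leq\lambda^{n-1}$.

If $H$ is symmetric, then $H_{(2)}=H$. Under this weaker condition alone, Penneys' equivalence extends to finite von Neumann algebras, with one necessary change.

\begin{thm}\label{thm:symmetric}
Suppose $H_{(2)}=H$. The following are equivalent:
\begin{enumerate}
\item[(1)] $H^m$ is approximately extremal for some odd $m$,
\item[(2)] $H^m$ is approximately extremal for all $m\geq1$,
\item[(3)] $\rho$ exists on $P_n$ for all $n\geq1$, and
\item[(4)] $\rho$ exists on $P_n$ for some even $n\geq2$.
\end{enumerate}
The same holds with ``extremal'' in (1), (2) and with $\rho$ unitary in (3), (4). If $A$ is a factor, we may use in (4) any $n\geq2$ with $P_{n-2}\neq0$.
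\end{thm}

The word ``odd'' cannot be dropped, so the verbatim extension of Penneys' theorem is false. In Example \ref{ex:nonfactor}, $H$ is symmetric and $H^2$ is extremal, but $\rho$ exists on no $P_{2n}$, whichever trace is used.

Without symmetry, different degrees can behave differently. Let $\nu_n(H)$ be the norm of $\rho$ on $P_n$, with $\nu_n(H)=\infty$ if $\rho$ does not exist. Since $\rho^n=1$, we have $\nu_n(H)\geq1$ unless $P_n=0$, and $\rho$ is unitary exactly when $\nu_n(H)\leq1$. The next theorem lists all relations between the degrees.

\begin{thm}\label{thm:sequences}
A sequence $(\nu_n)_{n\geq1}$ in $\{0\}\cup[1,\infty]$ has the form $(\nu_n(H))$ for a bimodule $H$
\begin{enumerate}
\item[(1)] over some finite von Neumann algebra if and only if $\nu_1\leq1$ and $\nu_n\leq\nu_{kn}$ for all $k,n\geq1$;
\item[(2)] over some $II_1$-factor if and only if $\nu_1\leq1$ and $\nu_n\leq\nu_{m+n}$ whenever $\nu_m\neq0$. The factor can be taken to be hyperfinite.
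\end{enumerate}
\end{thm}

When $A$ is not a factor, the rotations depend on the trace. If they are uniformly bounded, a change of trace makes them unitary.

\begin{thm}\label{thm:trace}
For any $A$, $H$, and $1\leq C<\infty$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\rho$ exists on $P_n$ and $\|\rho^k\|^2\leq C$, for all $n,k$, and
\item[(2)] there is an $h\in Z(A)$ with $1\leq h\leq C$ such that, for the trace $\tr(h\,\cdot\,)/\tr(h)$, all Burns rotations exist and are unitary.
\end{enumerate}
\end{thm}

Penneys also asked for the strongest planar calculus available in infinite index \cite[Question 1.2]{Pen13}. On $P_\bullet$, he obtained the tangles generated by rotations and tensor products \cite[Corollary 4.16]{Pen13}. In these, every string runs from an input disk to the output disk. Call a tangle \underline{loopless} if every string joins two different disks. The symmetric sub-bimodules of finite dimension have ordinary planar algebras, and we say a tangle \underline{acts} on $P_\bullet$ if its values in these planar algebras are uniformly bounded and converge (Definition \ref{defn:acts}).

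\begin{thm}\label{thm:planar}
Let $A$ be a $II_1$-factor. Suppose $H$ is approximately extremal and has an antiunitary involution $J$ with $J(a\xi b)=b^*(J\xi)a^*$.
\begin{enumerate}
\item[(1)] The operad of loopless tangles acts on $P_\bullet$ by bounded multilinear maps, extending the rotations and tensor products. All these maps are contractions if and only if $H$ is extremal.
\item[(2)] If $\dim P_2<\infty$, then every planar tangle acts. If $\dim P_2=\infty$ and $P_1\neq0$, then only the loopless tangles act.
\end{enumerate}
\end{thm}

For a subfactor $A\subseteq M$ and $H=L^2(M)$, we have $\widehat1\in P_1$. So Theorem \ref{thm:planar} determines the tangles acting on $P_\bullet$ for every approximately extremal subfactor.

Our starting point is the identification of a relative tensor product with a space of Hilbert--Schmidt operators \cite{Sau}. Burns and Penneys use it for the half turn on $P_{2n}$ \cite[Section 3.3]{Bur}, \cite[Proposition 4.24 and Theorem 4.28]{Pen13}. We apply it to two unrelated bimodules, which gives access to every power of $\rho$. For bifinite bimodules, the ratio of the two dimensions underlies the modular distortion of \cite{BCEGP}, and the Radon--Nikodym derivative of the two traces appears in \cite[Section 2.1]{PSV}.

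\paragraph{Outline:}
Section \ref{sec:prelim} collects facts on bimodules and on $\delta$. In Section \ref{sec:flip}, we compute the norm of the flip on the central vectors of a tensor product. Section \ref{sec:rotations} proves Theorems \ref{thm:main}, \ref{thm:symmetric}, and \ref{thm:trace}, and Section \ref{sec:planar} proves Theorem \ref{thm:planar}. The examples in Section \ref{sec:examples} prove the optimality statements and finish the proof of Theorem \ref{thm:sequences}.

\paragraph{Future research:}
Theorem \ref{thm:planar} concerns only the central vectors. We do not determine the largest operad acting on the extended positive cones of the centralizer algebras, which form the other half of the calculus in \cite{Pen13}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\begin{nota}
Throughout, $A$ is a finite von Neumann algebra with a faithful normal tracial state $\tr$. Bimodules are Hilbert $A-A$ bimodules, and $\otimes$ means $\otimes_A$. We assume no separability.
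\begin{itemize}
\item $\Hom(X,Y)$ is the space of bounded bimodule maps, and $Q(X)=\Hom(X,X)$.
\item $P(X)=\{\zeta\in X\mid a\zeta=\zeta a\text{ for all }a\in A\}$. Thus $P_n=P(H^n)$, where $H^0=L^2(A)$.
\item $\ov X$ is the conjugate bimodule, with $a\ov\xi b=\ov{b^*\xi a^*}$. For a map $T$, we set $\ov T\,\ov\xi=\ov{T\xi}$.
\end{itemize}
\end{nota}

\subsection{Bounded vectors and the relative tensor product}

We use the following standard facts; see \cite[Section 2]{Pen13} and \cite{Sau,Pop}.

A vector $\xi\in X$ is right bounded, written $\xi\in D(X_A)$, if $\widehat a\mapsto\xi a$ extends to a bounded map $L(\xi)\colon L^2(A)\to X$. Then $\langle\xi|\xi'\rangle_A=L(\xi)^*L(\xi')\in A$. An $X_A$-basis is a family $\{\beta\}\subset D(X_A)$ with $\sum_\beta L(\beta)L(\beta)^*=1$. Such bases exist, and $\Tr(x)=\sum_\beta\langle x\beta,\beta\rangle$ is the canonical faithful normal trace on the commutant of the right action.

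The left-handed notions $D({}_AX)$, ${}_A\langle\cdot,\cdot\rangle$, and $\Tr\op$ are obtained by passing to $\ov X$. We have $\dr(X)=\Tr(1)$ and $\dl(X)=\Tr\op(1)$. For $T\in\Hom(X,Y)$,
$$
\Tr(T^*T)=\Tr(TT^*)=\Tr\op(\ov{TT^*}),\qquad\Tr\op(T^*T)=\Tr\op(TT^*).
$$
Neither trace need be semifinite on $Q(X)$.

For $\xi\in D(X_A)$ and $\eta\in D({}_AY)$, the creation operators $L_\xi\colon Y\to X\otimes Y$ and $R_\eta\colon X\to X\otimes Y$ are bounded, and $L_\xi\eta=R_\eta\xi=\xi\otimes\eta$. Moreover, $L_\xi^*L_{\xi'}$ is left multiplication by $\langle\xi|\xi'\rangle_A$, and $\sum_\beta L_\beta L_\beta^*=1$. The tensor product of an $X_A$-basis and a $Y_A$-basis is an $(X\otimes Y)_A$-basis. Up to isomorphism, $X\otimes Y$ does not depend on the trace.

The space $X^\circ=D(X_A)\cap D({}_AX)$ is dense in $X$ \cite[Lemma 1.2.2]{Pop}. The vectors $\xi\otimes\eta$ with $\xi\in X^\circ$ and $\eta\in Y^\circ$ lie in $(X\otimes Y)^\circ$ and have dense span.

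\subsection{Comparing the two dimensions}

Write $X\prec W$ if $X=X[W]$.

\begin{lem}\label{lem:decompose}
Suppose $X$ is the closed span of ranges of bimodule maps from bimodules $W_i$. Then each sub-bimodule of $X$ is an orthogonal direct sum of bimodules, each of which embeds in some $W_i$. In particular, $X\prec W$ if and only if $X$ embeds in a multiple of $W$.
\end{lem}
\begin{proof}
Inside the given sub-bimodule, take a maximal orthogonal family of nonzero bimodules of the stated kind, and let $q$ be the projection onto what remains. If $q\neq0$, then $qT\neq0$ for some $T\in\Hom(W_i,X)$. The polar part of $qT$ contradicts maximality.
\end{proof}

\begin{lem}\label{lem:delta}
\mbox{}
\begin{enumerate}
\item[(1)] For $0<\lambda<\infty$, we have $\delta(X)\leq\lambda$ if and only if $\Tr\leq\lambda\Tr\op$ on $Q(X)^+$. Hence $X$ is approximately extremal with constant $\lambda\geq1$ if and only if $\delta(X),\delta(\ov X)\leq\lambda$.
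\item[(2)] In the situation of Lemma \ref{lem:decompose}, $\delta(X)\leq\sup_i\delta(W_i)$.
\item[(3)] $\delta(X[W])=\delta(W[X])\leq\min\{\delta(X),\delta(W)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The condition $\delta(X)\leq\lambda$ is the inequality $\Tr\leq\lambda\Tr\op$ on projections. Now use $\Tr(x)=\int_0^\infty\Tr(1_{(t,\infty)}(x))\,dt$ and the same formula for $\Tr\op$.

(2) Apply Lemma \ref{lem:decompose} and the additivity of both dimensions.

(3) For $T\in\Hom(W,X)$, the range of $T^*$ lies in $W[X]$, so $T$ vanishes on $W[X]^\perp$. Thus $X[W]\prec W[X]$, and by symmetry $W[X]\prec X[W]$. Apply (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Central vectors in a tensor product}\label{sec:flip}

For this section, $X$ and $Y$ are arbitrary bimodules.

\subsection{Central vectors and bimodule maps}

We say $\zeta\in X\otimes Y$ \underline{represents} $T\in\Hom(\ov X,Y)$ if
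\begin{equation}\label{eq:represent}
\langle\zeta,\xi\otimes\eta\rangle=\langle T\ov\xi,\eta\rangle\quad\text{for all }\xi\in X^\circ,\ \eta\in Y^\circ.
\end{equation}
By continuity, first in $\xi$ and then in $\eta$, this is equivalent to $L_\xi^*\zeta=T\ov\xi$ for all $\xi\in D(X_A)$. Part (2) below is a version of \cite[Theorem 3.3.13]{Bur}.

\begin{lem}\label{lem:HS}
\mbox{}
\begin{enumerate}
\item[(1)] $T$ is represented by a vector if and only if $\Tr\op(TT^*)<\infty$. This vector $\zeta_T$ is unique and central, and $\|\zeta_T\|^2=\Tr\op(TT^*)$.
\item[(2)] The vectors $\zeta_T$ form a dense subspace of $P(X\otimes Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\{\beta\}$ be an $X_A$-basis, so $\{\ov\beta\}$ is a left basis of $\ov X$. If $\zeta$ represents $T$, then
$$
\|\zeta\|^2=\sum_\beta\|L_\beta^*\zeta\|^2=\sum_\beta\|T\ov\beta\|^2=\Tr\op(T^*T)=\Tr\op(TT^*).
$$
Conversely, suppose this trace is finite. The row $(L_\beta)_\beta$ is a coisometry, so $\zeta=\sum_\beta L_\beta T\ov\beta$ converges. For $\xi\in D(X_A)$,
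$$
L_\xi^*\zeta=\sum_\beta\langle\xi|\beta\rangle_A\,T\ov\beta=T\sum_\beta\ov{\beta\langle\beta|\xi\rangle_A}=T\ov\xi.
$$
Uniqueness is clear. The vector is central because
$$
\langle a\zeta,\xi\otimes\eta\rangle=\langle T(\ov\xi a),\eta\rangle=\langle T\ov\xi,\eta a^*\rangle=\langle\zeta a,\xi\otimes\eta\rangle.
$$

(2) Given $\zeta\in P(X\otimes Y)$, define $S_0\ov\xi=L_\xi^*\zeta$ for $\xi\in D(X_A)$. For $\eta\in D({}_AY)$, we have $\langle S_0\ov\xi,\eta\rangle=\langle\ov\xi,\ov{R_\eta^*\zeta}\rangle$, so $S_0$ has a closure $S$. Also,
$$
S_0(a\ov\xi)=L_{\xi a^*}^*\zeta=aS_0\ov\xi,\qquad
S_0(\ov\xi a)=L_\xi^*(a\zeta)=L_\xi^*(\zeta a)=(S_0\ov\xi)a.
$$
Thus $S$ intertwines both actions of the unitary group of $A$. It follows that $e_j=1_{[0,j]}(|S^*|)$ lies in $Q(Y)$ and that $e_jS$ extends to some $T_j\in\Hom(\ov X,Y)$. The vectors $(1\otimes e_j)\zeta$ represent the $T_j$ and converge to $\zeta$.
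\end{proof}

\begin{cor}\label{cor:triple}
If $\dl(K)<\infty$, then $K$ embeds in $K\otimes\ov K\otimes K$.
\end{cor}
\begin{proof}
Let $\zeta\in P(\ov K\otimes K)$ represent $1_K$. Let $z\in Z(A)$ be the support of the finite normal trace $a\mapsto\langle a\zeta,\zeta\rangle$. The bimodule generated by $\zeta$ is isomorphic to $L^2(Az)$. Since $\zeta(1-z)=0$, Equation \eqref{eq:represent} gives $K(1-z)=0$. Hence $K\cong K\otimes L^2(Az)$ embeds in $K\otimes\ov K\otimes K$.
\end{proof}

\subsection{The flip}

\begin{defn}
A \underline{flip} for $(X,Y)$ is a map $F\colon P(X\otimes Y)\to P(Y\otimes X)$ such that
\begin{equation}\label{eq:flip}
\langle F\zeta,\eta\otimes\xi\rangle=\langle\zeta,\xi\otimes\eta\rangle\quad\text{for all }\xi\in X^\circ,\ \eta\in Y^\circ.
\end{equation}
\end{defn}

By separate continuity, it suffices to check \eqref{eq:flip} on subsets of $X^\circ$ and $Y^\circ$ with dense span. A flip is unique and linear. Its graph is closed, so it is bounded.

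\begin{thm}\label{thm:flip}
The flip for $(X,Y)$ exists if and only if $\delta(Y[\ov X])<\infty$. In this case, $\|F\|^2=\delta(Y[\ov X])$.
\end{thm}
\begin{proof}
For $T\in\Hom(\ov X,Y)$, set $T^t=\ov{T^*}\in\Hom(\ov Y,X)$. Then
$$
\langle T^t\ov\eta,\xi\rangle=\langle T\ov\xi,\eta\rangle\quad\text{and}\quad(T^t)^*T^t=\ov{TT^*}.
$$
Suppose $\Tr\op(TT^*)<\infty$. For $\zeta=\zeta_T$, Equation \eqref{eq:flip} says exactly that $F\zeta_T$ represents $T^t$. By Lemma \ref{lem:HS}, such a vector exists if and only if $\Tr(TT^*)<\infty$, and then
\begin{equation}\label{eq:norms}
\|\zeta_T\|^2=\Tr\op(TT^*),\qquad\|\zeta_{T^t}\|^2=\Tr(TT^*).
\end{equation}

Suppose $\delta(Y[\ov X])<\infty$. Since $TT^*$ is supported on $Y[\ov X]$, Lemma \ref{lem:delta}(1) shows that $\zeta_T\mapsto\zeta_{T^t}$ is defined for all $\zeta_T$ and has squared norm at most $\delta(Y[\ov X])$. By Lemma \ref{lem:HS}(2), it extends to a flip.

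Conversely, suppose $F$ exists, and let $K\subseteq Y[\ov X]$ have finite left dimension. If $K$ embeds in $\ov X$, take a partial isometry $T\in\Hom(\ov X,Y)$ with range $K$. Then \eqref{eq:norms} gives $\dr(K)\leq\|F\|^2\dl(K)$. In general, $K$ is a direct sum of such bimodules by Lemma \ref{lem:decompose}, so the same inequality holds. Thus $\delta(Y[\ov X])\leq\|F\|^2$.
\end{proof}

\begin{cor}\label{cor:submult}
If $\delta(X),\delta(Y)<\infty$, then $\delta(X\otimes Y)\leq\delta(X)\delta(Y)$. In particular, if $H$ is approximately extremal with constant $\lambda$, then $H^m$ is approximately extremal with constant $\lambda^m$.
\end{cor}
\begin{proof}
Set $W=\ov{X\otimes Y}$. By Theorem \ref{thm:flip}, the flips
$$
P(W\otimes X\otimes Y)\longrightarrow P(Y\otimes W\otimes X)\longrightarrow P(X\otimes Y\otimes W)
$$
exist and have squared norms at most $\delta(Y)$ and $\delta(X)$. Their composite is the flip for $(W,X\otimes Y)$, whose squared norm is $\delta(X\otimes Y)$. For the last statement, apply this to powers of $H$ and of $\ov H$.
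\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremality and rotations}\label{sec:rotations}

\subsection{The criterion in a fixed degree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:rotation}, a Burns rotation on $P_n$ is the same thing as a flip for $(H^{n-1},H)$. So Theorem \ref{thm:flip} gives $(1)\Leftrightarrow(3)$ and $\|\rho\|^2=\delta(H_{(n)})$. The implication $(2)\Rightarrow(3)$ is Lemma \ref{lem:delta}(1).

Suppose $\rho$ exists. Iterating \eqref{eq:rotation} shows that $\rho^n=1$ and that $\rho^k$ is the flip for $(H^{n-k},H^k)$. This gives the formula for $\|\rho^k\|$. Taking $k=n-1$ and using Lemma \ref{lem:delta}(3),
$$
\|\rho^{-1}\|^2=\delta\big(H^{n-1}[\ov H]\big)=\delta\big(\ov H[H^{n-1}]\big)=\delta\big(\ov{H_{(n)}}\big).
$$
Hence (2) holds by Lemma \ref{lem:delta}(1). The same lemma shows that $H_{(n)}$ is extremal if and only if $\rho$ and $\rho^{-1}$ are contractions, i.e., $\rho$ is unitary.

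If $H$ is approximately extremal with constant $\lambda$, then (3) holds. By Lemma \ref{lem:delta}(3) and Corollary \ref{cor:submult},
$$
\|\rho^k\|^2\leq\min\big\{\delta(H^k),\delta(\ov{H^{n-k}})\big\}\leq\lambda^{\min(k,n-k)}.
$$
Equality holds in Example \ref{ex:sharp}.
\end{proof}

Note that $\nu_n(H)^2=\delta(H_{(n)})$ holds whether or not $\rho$ exists.

\begin{rem}\label{rem:series}
Whenever $\rho$ exists, it is given by Burns' formula. Indeed, let $\{\beta\}\subset H^\circ$ be an $H_A$-basis. Equation \eqref{eq:rotation} says $L_\beta^*\rho\zeta=R_\beta^*\zeta$, so $\sum_\beta L_\beta R_\beta^*\zeta=\sum_\beta L_\beta L_\beta^*\rho\zeta$ converges to $\rho\zeta$.
\end{rem}

\subsection{Comparing degrees, and symmetric bimodules}

\begin{prop}\label{prop:degrees}
Write $\nu_n=\nu_n(H)$.
\begin{enumerate}
\item[(1)] $\nu_1\leq1$, and $\nu_n\leq\nu_{kn}$ for all $k,n\geq1$.
\item[(2)] If $A$ is a factor and $P_m\neq0$, then $\nu_n\leq\nu_{m+n}$ for all $n\geq1$.
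\end{enumerate}
\end{prop}
\begin{proof}
(1) On $P_1$, the rotation is the identity. Suppose $K\subseteq H$ has finite left dimension and $\ov K$ embeds in $H^{n-1}$. By the conjugate of Corollary \ref{cor:triple}, $\ov K$ embeds in $\ov K\otimes K\otimes\ov K$, and so in $\ov K\otimes H^n$. By induction, $\ov K$ embeds in $H^{kn-1}$, so $K\subseteq H_{(kn)}$. By Lemma \ref{lem:decompose}, every sub-bimodule of $H_{(n)}$ of finite left dimension is a direct sum of such $K$. Hence $\delta(H_{(n)})\leq\delta(H_{(kn)})$.

(2) A nonzero central vector in $H^m$ generates a copy of $L^2(A)$. So $H^{n-1}$ embeds in $H^{m+n-1}$, and $H_{(n)}\subseteq H_{(m+n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
The hypothesis says $H\prec\ov H$. Conjugating gives $\ov H\prec H$, so $\delta(H)=\delta(\ov H)$. If $n$ is even, or if $A$ is a factor and $P_{n-2}\neq0$, then Proposition \ref{prop:degrees} gives
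\begin{equation}\label{eq:even}
\delta(H)=\nu_2(H)^2\leq\nu_n(H)^2=\delta(H_{(n)})\leq\delta(H).
\end{equation}
So $(4)\Rightarrow(2)$ follows from Lemma \ref{lem:delta}(1) and Corollary \ref{cor:submult}. Theorem \ref{thm:main} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ and $(2)\Rightarrow(1)$ are trivial. Finally, $\nu_{m+1}(H)^2\leq\delta(\ov{H^m})$ by Lemma \ref{lem:delta}(3), which gives $(1)\Rightarrow(4)$. For the extremal case, run the same argument with all constants equal to $1$.
\end{proof}

\begin{rem}\label{rem:odd}
Suppose $A$ is a factor, $H_{(2)}=H$, and $P_m\neq0$ for some $m\geq1$. Then $\nu_2(H)^2=\delta(H)\geq\nu_m(H)^2>0$, so $P_2\neq0$. Hence $P_j\neq0$ implies $P_{j+2}\neq0$. So among the degrees $n\geq1$ with $P_n\neq0$, the last sentence of Theorem \ref{thm:symmetric} omits at most one, the least odd degree. Example \ref{ex:odd} shows that it must be omitted.
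\end{rem}

\subsection{Changing the trace}

We obtain $h$ as a supremum of values of a bounded cocycle, an idea familiar from the Gottschalk--Hedlund theorem \cite{GH} in dynamics.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Set $\cF=\bigoplus_{n\geq0}H^n$ and $U=\cF[\ov\cF]$. Then $U$ is the closed span of the bimodules $H^k[\ov{H^l}]$ for $k,l\geq0$. By Theorem \ref{thm:main} and Lemma \ref{lem:delta}(2), condition (1) is equivalent to $\delta(U)\leq C$. In particular, all rotations exist and are unitary if and only if $\delta(U)\leq1$. Up to isomorphism, $U$ does not depend on the trace. Since $U\otimes U\prec\cF$ and $U\otimes U\prec\ov\cF$, Lemma \ref{lem:decompose} gives $U\otimes U\prec U$.

For positive invertible $h\in Z(A)$, let $h_\ell$ and $h_r$ denote left and right multiplication by $h$. Passing to $\tr(h\,\cdot\,)$ turns a right basis $\{\beta\}$ into $\{\beta h^{1/2}\}$, and similarly on the left. So the canonical traces become $\Tr(h_r\,\cdot\,)$ and $\Tr\op(h_\ell\,\cdot\,)$, and normalizing rescales both by the same constant. Thus (2) asks for $1\leq h\leq C$ with
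\begin{equation}\label{eq:newtrace}
\Tr(h_re)\leq\Tr\op(h_\ell e)\quad\text{for all projections }e\in Q(U)\text{ with }\Tr\op(e)<\infty.
\end{equation}
This implies $\Tr(e)\leq C\Tr\op(e)$, so $(2)\Rightarrow(1)$.

Now assume $\delta(U)\leq C$. Let $V$ be the closed span of the sub-bimodules of $U$ of finite left dimension. On $Q(V)$, the trace $\Tr\op$ is semifinite and $\Tr\leq C\Tr\op$. Hence $\Tr=\Tr\op(\Delta\,\cdot\,)$ for a central $\Delta\in Q(V)$ with $0\leq\Delta\leq C$. We have $\Delta=1$ on $L^2(A)\subseteq V$.

The set of positive $h\in Z(A)$ with $\Delta\leq h_\ell$ contains $C$, is bounded below by $1$, and is closed under infima. Let $h$ be its least element, so $1\leq h\leq C$. We claim that $\Delta h_r\leq h_\ell$, which gives \eqref{eq:newtrace}.

Suppose not. The operators $\Delta,h_r,h_\ell$ are central in $Q(V)$, so there are $c_1,c_2,c_3>0$ with $c_1c_2>c_3$ and
$$
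1_{[c_1,\infty)}(\Delta)\,1_{(c_2,\infty)}(h_r)\,1_{[0,c_3]}(h_\ell)\neq0.
$$
In the range of this projection, choose a bimodule $X\neq0$ of finite left dimension, and hence of finite right dimension. Let $p\in Z(A)$ be the support of the right action on $X$, so $0\neq p\leq1_{(c_2,\infty)}(h)$. If $\Delta\leq c_2$ on $pV$, then $c_2p+h(1-p)$ contradicts the minimality of $h$. So there is a bimodule $0\neq Y\subseteq pV$, with both dimensions finite, on which $\Delta\geq c_2$.

Composing the left action on $Y$ with $\Tr$ gives a finite normal trace $\varphi$ on $A$. Replacing $Y$ by $zY\neq0$ for a spectral projection $z\in Z(A)$ of $d\varphi/d\tr$, we may assume $\varphi\leq M\tr$ for some constant $M$. Set $W=X\otimes Y$. It is nonzero, since $Y=pY\neq0$ and $p$ is the right support of $X$. If $\{\beta\}$ is an $X_A$-basis, then
$$
\dr(W)=\sum_\beta\varphi(\langle\beta|\beta\rangle_A)\leq M\dr(X)<\infty.
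$$
We have $\delta(\ov X)\leq c_1^{-1}$ and $\delta(\ov Y)\leq c_2^{-1}$, so Corollary \ref{cor:submult} gives
$$
c_1c_2\dl(W)\leq\dr(W).
$$
On the other hand, let $q=1_{[0,c_3]}(h)$. Then $W=qW$ and $W\prec U$, so $W\prec qU$. Since $\Delta\leq h_\ell\leq c_3$ on $qV$, we have $\delta(qU)\leq c_3$. Hence $\dr(W)\leq c_3\dl(W)$, contradicting $c_1c_2>c_3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Planar calculus for central $L^2$-vectors}\label{sec:planar}

For this section, $A$, $H$, and $J$ are as in Theorem \ref{thm:planar}, and $H$ is approximately extremal with constant $\lambda$. As $A$ is a factor, we may identify $P(X)$ with $\Hom(L^2(A),X)$. Tangles are unshaded and unoriented, and each disk has a distinguished boundary interval. The loopless tangles are closed under composition.

We use some standard facts about a bimodule $K\neq0$ with both dimensions finite \cite{Jon83,Bis}. Its left and right bounded vectors coincide, it has a finite basis, and $P(K)$ is finite dimensional. Its tensor powers again have finite dimensions. Finally, $\dl(K)\dr(K)\geq1$, since this product is a Jones index.

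\subsection{Approximation by finite index planar algebras}

Let $\cK$ be the directed set of $J$-invariant sub-bimodules $K\subseteq H$ with $d_K=\dl(K)=\dr(K)$ finite, and let $p_K$ be the projection onto $K$.

\begin{lem}\label{lem:dense}
For $\zeta\in P_n$, we have $p_K^{\otimes n}\zeta\to\zeta$ along $\cK$. Each $p_K^{\otimes n}$ commutes with $\rho$.
\end{lem}
\begin{proof}
For $x_1,\dots,x_n\in Q(H)$, Equation \eqref{eq:rotation} gives
\begin{equation}\label{eq:natural}
\rho\,(x_2\otimes\cdots\otimes x_n\otimes x_1)=(x_1\otimes\cdots\otimes x_n)\,\rho\quad\text{on }P_n,
\end{equation}
as in \cite[Theorem 4.17]{Pen13}. This proves the second statement.

Let $e=\sup_Kp_K$, and consider $\zeta_T\in P(H^{n-1}\otimes H)$. For $t>0$, the projection $q=1_{(t,\infty)}(TT^*)$ has $\Tr\op(q)<\infty$, hence $\Tr(q)<\infty$. So the range of $q\vee JqJ$ lies in $\cK$, and therefore $eT=T$. By Lemma \ref{lem:HS}(2), $1\otimes\cdots\otimes1\otimes e$ is the identity on $P_n$. By \eqref{eq:natural}, the same holds with $e$ in any position. Thus $p_K^{\otimes n}\zeta\to e^{\otimes n}\zeta=\zeta$.
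\end{proof}

For $K\in\cK$, let $u_K\in P(K\otimes K)$ represent the unitary $\ov\xi\mapsto J\xi$. If $\{\beta\}$ is a finite $K_A$-basis and $\xi,\eta\in K^\circ$, then Lemma \ref{lem:HS} and \eqref{eq:represent} give
$$
u_K=\sum_\beta\beta\otimes J\beta,\qquad u_K^*u_K=d_K,\qquad u_K^*(\xi\otimes\eta)=\langle J\xi|\eta\rangle_A={}_A\langle\xi,J\eta\rangle.
$$
Thus $(1\otimes u_K^*)(u_K\otimes1)=1_K$, and the other zig-zag identity is the adjoint of this one. We draw $u_K$ as a cup and $u_K^*$ as a cap. Moving one string around $\zeta\in P(K^n)$ gives
$$
\sum_\beta(1_{K^n}\otimes u_K^*)(\beta\otimes\zeta\otimes J\beta)=\sum_\beta L_\beta R_\beta^*\zeta=\rho\zeta
$$
by Remark \ref{rem:series} and Lemma \ref{lem:dense}. Since $\rho^n=1$, a full turn is trivial. So the tensor powers of $K$ form a pivotal category in which $K$ is symmetrically self-dual. For such an object, evaluation of string diagrams makes the spaces $\Hom(1,K^n)=P(K^n)$ a planar algebra; see \cite[Section 4]{Pen20} or \cite{HPT}. We write $Z_K(\cT)$ for the multilinear map of a tangle $\cT$.

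\begin{defn}\label{defn:acts}
A tangle $\cT$ \underline{acts on $P_\bullet$} if $\sup_K\|Z_K(\cT)\|<\infty$ and
$$
Z(\cT)(\zeta_1,\dots,\zeta_s)=\lim_{K\in\cK}Z_K(\cT)\big(p_K^{\otimes n_1}\zeta_1,\dots,p_K^{\otimes n_s}\zeta_s\big)
$$
exists for all labels $\zeta_i\in P_{n_i}$.
\end{defn}

\begin{lem}\label{lem:compatible}
If $\cT$ is loopless and $K\subseteq K'$ in $\cK$, then $Z_{K'}(\cT)$ extends $Z_K(\cT)$.
\end{lem}
\begin{proof}
Since $p_K$ commutes with $J$, we have $u_K=(p_K\otimes1)u_{K'}=(1\otimes p_K)u_{K'}$. So $p_K$ slides along strings, and $Z_K(\cT)$ is obtained from $Z_{K'}(\cT)$ by inserting $p_K$ on each string. Each string of $\cT$ ends on an input disk, where a label from $P(K^\bullet)$ absorbs $p_K$.
\end{proof}

\subsection{Bounds for loopless tangles}

For tensors in ordinary Hilbert spaces, a network without self-contractions is bounded by the product of the Hilbert--Schmidt norms; see \cite[Section 2.3]{KR}. We prove an analog for bimodules. Here strings cannot cross, so the order of the contractions has to be chosen with care.

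For $\zeta\in P(K^{a+m})$ and $\zeta'\in P(K^{m+b})$, set
$$
\gamma_m(\zeta,\zeta')=
\begin{tikzpicture}[scale=.75,baseline=0cm]
\draw[ultra thick] (-.4,.5)--(-.4,1.5);
\draw[ultra thick] (2.4,.5)--(2.4,1.5);
\draw[ultra thick] (.4,.5) arc (180:0:.6cm);
\draw[thick] (-.7,-.5) rectangle (.7,.5);
\draw[thick] (1.3,-.5) rectangle (2.7,.5);
\node at (0,0) {$\zeta$};
\node at (2,0) {$\zeta'$};
\node at (-.7,1.2) {\scriptsize $a$};
\node at (1,1.35) {\scriptsize $m$};
\node at (2.7,1.2) {\scriptsize $b$};
\end{tikzpicture}
=(1\otimes u_m^*\otimes1)(\zeta\otimes\zeta'),
$$
where $u_m$ consists of $m$ nested cups. Let $J_m$ be the antiunitary on $K^m$ given by $\xi_1\otimes\cdots\otimes\xi_m\mapsto J\xi_m\otimes\cdots\otimes J\xi_1$. Then $u_m=\sum_\beta\beta\otimes J_m\beta$, summed over the product basis of $K^m$. So $u_m$ represents the unitary $\ov\xi\mapsto J_m\xi$.

\begin{lem}\label{lem:contract}
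$\|\gamma_m(\zeta,\zeta')\|\leq\lambda^{m/4}\|\zeta\|\|\zeta'\|$.
\end{lem}
\begin{proof}
Set $S=(u_m^*\otimes1)(1\otimes\zeta')\in\Hom(K^m,K^b)$. Then $\gamma_m(\zeta,\zeta')=(1\otimes S)\zeta$. The zig-zag identity gives $\zeta'=(1\otimes S)u_m$, so $\|\zeta'\|^2=\Tr\op(S^*S)$ by Lemma \ref{lem:HS}. For a nonzero projection $q\in Q(K^m)$, Corollary \ref{cor:submult} gives
$$
1\leq\Tr(q)\Tr\op(q)\leq\lambda^m\Tr\op(q)^2.
$$
Applying this to the spectral projections of $S^*S$ gives $\|S\|^2\leq\lambda^{m/2}\Tr\op(S^*S)$.
\end{proof}

\begin{prop}\label{prop:bound}
If $\cT$ is loopless, then $\|Z_K(\cT)\|$ is bounded by a constant depending only on $\cT$ and $\lambda$. If $\lambda=1$, the constant is $1$.
\end{prop}
\begin{proof}
First suppose the output disk meets no strings. We induct on the number of input disks. If there are none, $\cT$ is empty and has value $1$. A disk meeting no strings carries a scalar and can be removed. So we may regard $\cT$ as a plane multigraph with no loops and no isolated vertices.

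We claim there are adjacent vertices $v,w$ such that no cycle made of two edges from $v$ to $w$ encloses a vertex. If no cycle of length two encloses a vertex, any adjacent pair will do. Otherwise, choose such a cycle $\Gamma$ enclosing the least positive number of vertices. Let $v$ be one of these vertices, and let $w$ be a neighbor of $v$. All edges from $v$ to $w$ lie in the closed region bounded by $\Gamma$. A cycle made of two of them encloses only vertices enclosed by $\Gamma$, and does not enclose $v$. By minimality, it encloses no vertex. This proves the claim.

The bounded regions between the $m$ edges from $v$ to $w$ contain no vertices. As there are no loops, they contain no edges either. So these $m$ edges are parallel, and we can surround them, together with $v$ and $w$, by a new disk. Inside this disk we see $\gamma_m$, with a power of $\rho$ applied to each input. Outside we see a loopless tangle with one fewer input disk. Lemma \ref{lem:contract}, the bound on $\|\rho^k\|$ in Theorem \ref{thm:main}, and the induction hypothesis finish this case.

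Now suppose the output disk meets $n>0$ strings, and let $\xi=Z_K(\cT)(\zeta_1,\dots,\zeta_s)$. By \eqref{eq:represent}, $\gamma_n(\xi,J_n\xi)=\|\xi\|^2$. The left side is the value of a loopless tangle of the first kind, labelled by $\zeta_1,\dots,\zeta_s,J_n\xi$. If $c$ is the constant for that tangle, then $\|\xi\|^2\leq c\|\xi\|\prod_i\|\zeta_i\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
(1) Let $\cT$ be loopless. By Lemma \ref{lem:compatible} and Proposition \ref{prop:bound}, the maps $Z_K(\cT)$ define one bounded multilinear map on the spaces $\bigcup_KP(K^n)$. By Lemma \ref{lem:dense}, these spaces are dense, and the continuous extension is the limit in Definition \ref{defn:acts}. By continuity, $Z$ respects composition, and it sends the rotation and juxtaposition tangles to $\rho$ and $\otimes$. If $H$ is extremal, all the maps are contractions. Conversely, if $\rho$ is a contraction on $P_2$, it is unitary, and $H$ is extremal by Theorem \ref{thm:symmetric}.

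(2) If $\cK$ has a largest element $K$, then $P_n=P(K^n)$ is finite dimensional for all $n$, and every tangle acts. Otherwise there is a strictly increasing sequence $(K_j)$ in $\cK$. The vectors $u_{K_{j+1}\ominus K_j}$ are nonzero and orthogonal, so $\dim P_2=\infty$. Also $d_{K_j}\to\infty$, since each nonzero member of $\cK$ has dimension at least $1$.

In this second case, suppose $P_1\neq0$. Choose a unit vector $\Omega=J\Omega\in P_1$, and let $K\in\cK$ contain $\Omega$. Let $\cT$ have $c$ closed loops and $t_i$ strings with both ends on the disk $D_i$, where $D_0$ is the output disk. The strings returning to $D_i$ pair some of its boundary points without crossings. For $i\geq1$, let $\zeta_i$ be the diagram with a cup joining each such pair and with $\Omega$ at every other boundary point. Since $\Omega$ and $d_K^{-1/2}u_K$ are isometries, $\|\zeta_i\|=d_K^{t_i/2}$.

Insert these labels in $\cT$. We get $c+\sum_{i\geq1}t_i$ closed loops, each of value $d_K$. Each arc with $\Omega$ at both ends has value $u_K^*(\Omega\otimes\Omega)=1$. What remains consists of $t_0$ cups and some copies of $\Omega$, and has norm $d_K^{t_0/2}$. Hence
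$$
\|Z_K(\cT)\|\geq d_K^{\,c+\frac12\sum_{i\geq0}t_i}.
$$
This is unbounded in $K$ unless $\cT$ is loopless.
\end{proof}

\begin{rem}
If $H$ is approximately extremal but has no involution, Theorem \ref{thm:planar} still applies to $H\oplus\ov H$. The two summands then correspond to the two orientations of a string.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

Let $R$ be the hyperfinite $II_1$-factor.

\begin{ex}[Even powers over a non-factor]\label{ex:nonfactor}
Let $A=\C\oplus R$ with any trace. Let $X=L^2(R)$, where $A$ acts on the left through $\C$ and on the right through $R$. The bimodule $H=X\oplus\ov X$ is symmetric. Since $\ov X$ has finite left dimension and infinite right dimension, $\delta(H)=\infty$. By \eqref{eq:even}, $\rho$ exists on no $P_{2n}$ with $n\geq1$.

However, $H^2=(X\otimes\ov X)\oplus(\ov X\otimes X)$ is extremal. On the first summand, the two actions coincide, so the two traces agree. The second summand is the coarse $R-R$ bimodule. If it contained some $K\neq0$ of finite left dimension, then $P(\ov K\otimes K)\neq0$ by Lemma \ref{lem:HS}. But $\ov K\otimes K$ embeds in a multiple of the coarse bimodule, which has no nonzero central vectors. So $\delta(\ov X\otimes X)=0$, and $\delta(\ov{H^2})=\delta(H^2)\leq1$ by Lemma \ref{lem:delta}(2).
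\end{ex}

\begin{ex}[Group actions]\label{ex:group}
Let $G$ be a countable abelian group and $c\colon G\to\mathbb R_{>0}$ a homomorphism. The hyperfinite $II_\infty$-factor $N$ has an action $\theta$ of $\mathbb R_{>0}$ in which $\theta_t$ scales the trace by $t$ \cite{Tak,Con}. Fix a projection $p\in N$ of trace $1$. Let $V_t=\theta_t(p)L^2(N)p$, with $pNp\cong R$ acting by $a\cdot\xi\cdot b=\theta_t(a)\xi b$. Then $V_t$ has right dimension $t$, and $V_s\otimes_RV_t\cong V_{st}$.

Let $\sigma$ be an outer action of $G$ on $R$, such as the Bernoulli shift. Over $A=R\,\ov\otimes\,R\cong R$, set
$$
K_g=V_{c(g)}\otimes_\C{}_{\sigma_g}L^2(R).
$$
Then $K_0=L^2(A)$ and $K_g\otimes K_h\cong K_{g+h}$. So each $K_g$ is irreducible, $\ov{K_g}\cong K_{-g}$, and $\dr(K_g)=c(g)=\dl(K_g)^{-1}$. For $g\neq0$, no nonzero vector of $K_g$ is central for $1\otimes R$. Hence the $K_g$ are pairwise non-isomorphic.

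For a family $E$ of elements of $G$, set $H=\bigoplus_{g\in E}K_g$. By Theorem \ref{thm:main} and Lemma \ref{lem:delta}(2),
\begin{equation}\label{eq:group}
\nu_n(H)=\sup\{c(g_1)\mid g_1,\dots,g_n\in E,\ g_1+\cdots+g_n=0\}.
\end{equation}
When $\rho$ exists, $\|\rho^k\|$ is the same supremum with $c(g_1+\cdots+g_k)$ in place of $c(g_1)$.
\end{ex}

\begin{ex}[The norm bound is optimal]\label{ex:sharp}
Take $G=\Z$, $c(g)=\lambda^{g/2}$, and $E=\{-1,0,1\}$. Then $H$ is symmetric and approximately extremal with constant $\lambda$. On $P_n$, we have $\|\rho^k\|^2=\lambda^{\min(k,n-k)}$ for all $0\leq k\leq n$.
\end{ex}

\begin{ex}[The least odd degree]\label{ex:odd}
Let $n\geq3$ be odd. Take $G=(\Z/n\Z)\oplus\Z$, $c(a,b)=2^b$, and
$$
E=\{(\pm1,0)\}\cup\{(0,b)\mid b\text{ odd}\}.
$$
Then $H$ is symmetric and not approximately extremal. A vanishing sum of $n$ elements of $E$ has an even number of terms of the second kind. So it has an odd number of terms of the first kind, whose signs add up to a multiple of $n$. This forces all $n$ terms to be of the first kind. Thus $P_n\neq0$, and $\rho$ is unitary on $P_n$.
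\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:sequences}]
Necessity is Proposition \ref{prop:degrees}. We prove sufficiency, starting with (2).

(2) The hypothesis implies that $S=\{n\mid\nu_n\neq0\}$ is closed under addition. Set
$$
G=\bigoplus_{n\in S}\ \bigoplus_{j\geq1}\ \Z^n/\Z(1,\dots,1),
$$
and let $E$ be the family of images of the standard generators of all the summands. On the summand $(n,j)$ with $n\geq2$, let $c$ send the first generator to $t=\min\{\nu_n,j\}$, the second to $t^{-1}$, and the others to $1$. Let $H$ be the bimodule of Example \ref{ex:group}.

A sum of members of $E$ vanishes exactly when, within each summand $(n,j)$, all $n$ generators occur equally often. So by \eqref{eq:group},
$$
\nu_m(H)=\sup\{\nu_n\mid n\in S,\ m-n\in S\cup\{0\}\}.
$$
If $m\notin S$, this set is empty. If $m\in S$, it contains $\nu_m$, which is its largest element by hypothesis. In both cases $\nu_m(H)=\nu_m$.

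(1) For each $n\geq1$, the sequence equal to $\nu_n$ at the multiples of $n$ and to $0$ elsewhere satisfies the condition in (2). Let $X_n$ be an $R-R$ bimodule realizing it. Set $A=\bigoplus_nR$ with any trace, and $H=\bigoplus_nX_n$, where $A$ acts on both sides of $X_n$ through its $n$th summand. The weight of that summand rescales both dimensions by the same factor. So Theorem \ref{thm:main} gives $\nu_m(H)=\sup_n\nu_m(X_n)=\max_{n\mid m}\nu_n=\nu_m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
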